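\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathfrak F}
\newcommand{\T}{\mathfrak T}
\newcommand{\wsf}{\mathsf{WSF}}
\DeclareMathOperator{\capa}{Cap}
\DeclareMathOperator{\past}{past}
\DeclareMathOperator{\hgt}{ht}

\title{The Size of the Past in Wired Spanning Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lyons, Morris and Schramm proved that a summability condition on the isoperimetric profile of a network forces every tree of the wired spanning forest to have one end. Under the same hypothesis, we bound the tails of the volume and of the height of the past of a vertex explicitly in terms of the profile. In isoperimetric dimension $d>2$, the two exponents are $\min\{\frac{d-2}{d},\frac12\}$ and $\min\{\frac{3(d-2)}{d+2},1\}$, with logarithmic factors when $d=4$. For every $d>2$, both bounds are attained, up to constant factors, on a graph of bounded degree.
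\end{abstract}

\section{Introduction}

Uniform spanning forests are the infinite-volume limits of uniform spanning trees. A recurring theme in their study is that the shape of the trees can be read off from potential theory on the underlying graph. Here we ask how much can be read off from an isoperimetric inequality alone.

Exhaust an infinite network $G$ by finite sets, collapse the complement of each set to a point, and choose a spanning tree of the result with probability proportional to the product of its conductances. The weak limit, which goes back to Pemantle (1991), is the \textbf{wired spanning forest}, $\wsf$. A tree has \textbf{one end} if it is infinite but contains no bi-infinite simple path. The \textbf{past} of a vertex $o$, written $\past(o)$, consists of $o$ and the finite pieces that fall off its tree when $o$ is removed. Its \textbf{height}, $\hgt(\past(o))$, is the greatest length of a simple path from $o$ in it. The \textbf{volume} $\pi(K)$ of a set $K$ is the sum of the weighted degrees of its vertices.

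Following the work of Pemantle (1991) on $\Z^d$ and of Benjamini, Lyons, Peres and Schramm (2001) on unimodular transitive networks, a criterion for one end that needs no symmetry was found by Lyons, Morris and Schramm (2008), hereafter LMS (2008). Their main result, Theorem~7.1, assumes a summability condition on the isoperimetric profile. After the conductances are multiplied by a constant, that condition provides a nondecreasing $f:(0,\infty)\to[1,\infty)$ such that
\begin{equation}\label{hyp}
|\partial K|_c\ge f(\pi(K))\ \text{ for all finite connected }K\ne\emptyset,
\qquad \int_0^\infty\frac{ds}{f(s)^2}<\infty ,
\end{equation}
where $|\partial K|_c$ is the total conductance of the edges leaving $K$. They conclude that a.s.\ all trees have one end. Hutchcroft (2018) reached the same conclusion from an anchored inequality with a stronger integrability condition. Neither statement says how large the past can be.

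We prove a quantitative form of the theorem of LMS (2008) with no additional hypothesis. Put
\begin{equation}\label{rhoB}
\rho(v):=\int_v^\infty\frac{ds}{f(s)^2},\qquad B(v):=\int_0^v\rho(s)^2\,ds .
\end{equation}
Theorem~\ref{main} implies that, for an absolute constant $C$,
\begin{align*}
\P[\pi(\past(o))\ge v]&\le C\,\pi(o)\sqrt{B(v)/v},\\
\P[\hgt(\past(o))\ge n]&\le C\,\pi(o)\inf_{s>0}\big\{\rho(s)+B(s)^{2/3}/n\big\}.
\end{align*}
If $f(s)$ is of order $s^{1-1/d}$ for large $s$, that is, under a $d$-dimensional isoperimetric inequality, the two bounds have the following orders.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccc}
 & 2<d<4 & d=4 & d>4\\ \hline
\text{volume}\ge v & v^{-(d-2)/d} & v^{-1/2}(\log v)^{1/2} & v^{-1/2}\\
\text{height}\ge n & n^{-3(d-2)/(d+2)} & n^{-1}(\log n)^{2/3} & n^{-1}
\end{array}
\]
Theorem~\ref{sharp} shows that every entry of this table is best possible, even among graphs of bounded degree. It also shows that the general bounds are sharp for profiles at the edge of \eqref{hyp}, such as $s^{1/2}(\log s)^\beta$ with $\beta>1/2$.

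The last column is known for graphs of bounded degree. Hutchcroft (2020) proved these mean-field bounds whenever $\pi$ is bounded above and below and $\sum_m m\sup_{x,y}p_m(x,y)<\infty$. In lower dimensions, the earlier estimates that we know concern lattices. LMS (2008) obtained the exponent $\frac12-\frac1d$ for the Euclidean diameter of the past in $\Z^d$, and Bhupatiraju, Hanson and J\'arai (2017) proved further bounds on $\Z^d$. Hutchcroft and Sousi (2023) determined the logarithmic corrections in $\Z^4$. The logarithms in our table are the ones they found for the tree of the origin when the origin is wired to infinity. Our result shows that, as upper bounds, these logarithms follow from isoperimetry alone.

The proof sorts the paths in the past by their capacity. Paths of large capacity are unlikely, by a comparison lemma in Section~\ref{s.A}. That lemma adapts to spanning forests the theorem of Lyons (1992) on percolation on trees, with the first-hit argument of Benjamini, Pemantle and Peres (1995). The weights that we put into it are related to the conductance martingale of Morris (2003). Capacity plays a similar part for the Gaussian free field in Drewitz, Pr\'evost and Rodriguez (2022). Paths of small capacity are counted in Section~\ref{s.LE} using a symmetry argument of Lyons, Peres and Schramm (2003), which Hutchcroft and Sousi (2023) also used to estimate the capacity of loop-erased walk.

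For the height, we use a recursion over scales of the kind introduced by Hutchcroft (2020). To get the right exponent, we run it over all boundary conditions at once and keep track of the chance that a killed walk escapes from the tip of a path. The cube that appears is the one behind the upper bound $(d+2)/3$ for the growth exponent of loop-erased walk in Lawler (1991, Chapter~7).

\section{Background and Notation}

General references for this section are Benjamini, Lyons, Peres and Schramm (2001) and Lyons and Peres (2016).

\medskip\noindent\textbf{Networks and paths.}
A network $G=(V,E,c)$ is infinite, connected and locally finite, and has no loops. Merging parallel edges does not affect our questions, so we assume that there are none. We put $c(x,y):=0$ for non-neighbors and $\pi(x):=\sum_yc(x,y)$. A graph is a network with $c\equiv1$. Through Section~\ref{s.green}, $G$ is assumed transient.

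A \textbf{path} $\gamma=(x_0,\dots,x_k)$ is finite and simple, and its length $k$ may be $0$. We write $\gamma^+:=x_k$ for its tip, $\gamma_i:=(x_0,\dots,x_i)$ for its initial segments, and $\gamma y$ for its extension by one step to $y$. We also use $\gamma$ for its set of vertices or of edges.

\medskip\noindent\textbf{Killed walks and capacity.}
Let $X$ be the network random walk. For $\lambda\ge0$, let $\zeta$ be an independent time with $\P[\zeta\ge m]=(1+\lambda)^{-m}$ for $m\ge 0$; thus $\zeta=\infty$ if $\lambda=0$. For a finite set $A$, let $\tau_A$ be the first time that $X$ is in $A$ and $\tau_A^+$ the first positive such time. Define
\[
g_A^\lambda(x,y):=\frac{\sum_m\P_x[X_m=y,\ m\le\zeta,\ m<\tau_A]}{(1+\lambda)\pi(y)},
\qquad h_A^\lambda(y):=\P_y[X_m\notin A\text{ for }0\le m\le\zeta].
\]
For $x\in A$, define
\begin{equation}\label{edef}
e_A^\lambda(x):=(1+\lambda)\pi(x)\,\P_x[X_m\notin A\text{ for }1\le m\le\zeta]
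=\lambda\pi(x)+\sum_yc(x,y)h_A^\lambda(y).
\end{equation}
All three quantities decrease as $A$ grows. The \textbf{capacity} $\capa^\lambda(A):=\sum_{x\in A}e_A^\lambda(x)$ increases with $A$. We omit the superscript when $\lambda=0$ and the subscript when $A=\emptyset$. Thus $\capa(A)$ is the effective conductance from $A$ to infinity, and $\capa(o)\le\pi(o)$.

The kernels $g^\lambda_A$ are symmetric and positive semidefinite. Decomposing at a last visit gives
\begin{equation}\label{last}
\sum_{x\in A}g^\lambda(z,x)e_A^\lambda(x)=1-h_A^\lambda(z),
\qquad
h_A^\lambda(y)=g_A^\lambda(y,y)\,e^\lambda_{A\cup\{y\}}(y)\quad(y\notin A).
\end{equation}
Summing $e_A^\lambda(x)g^\lambda(x,z)e^\lambda_{A\cup\{y\}}(z)$ over $x$ and $z$ in both orders, we get
\begin{equation}\label{incr}
\capa^\lambda(A\cup\{y\})-\capa^\lambda(A)=g_A^\lambda(y,y)\,e^\lambda_{A\cup\{y\}}(y)^2
\ge\frac{e^\lambda_{A\cup\{y\}}(y)^2}{(1+\lambda)\pi(y)}\quad(y\notin A).
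\end{equation}

For $\lambda>0$, we have $\P_x[X_\zeta=z]=\lambda\pi(z)g^\lambda(x,z)$ and $g(x,y)-g^\lambda(x,y)=\E_x[g(X_\zeta,y)]$. The geometry of $G$ will enter the upper bounds through the quantity
\begin{equation}\label{delta}
\delta(\lambda):=\sup_{x,y}\big(g(x,y)-g^\lambda(x,y)\big)=\sup_{x,y}\E_x[g(X_\zeta,y)].
\end{equation}
By \eqref{last},
\[
\capa^\lambda(A)-\capa(A)=\sum_{x,z\in A}e_A^\lambda(x)\,(g-g^\lambda)(x,z)\,e_A(z)\le\delta(\lambda)\capa^\lambda(A)\capa(A).
\]
Therefore
\begin{equation}\label{compare}
\delta(\lambda)\capa(A)\le1/2\quad\text{implies}\quad\capa^\lambda(A)\le2\capa(A).
\end{equation}

\medskip\noindent\textbf{Loop erasure.}
Let $Y_m$ be the chronological loop erasure of $(X_0,\dots,X_m)$. This is a Markov chain on paths. If $X_{m+1}\notin Y_m$, then $X_{m+1}$ is appended to $Y_m$; otherwise $Y_m$ is cut back to $X_{m+1}$. The chain can be started from any path, with $X$ started at its tip. Summing over the erased loops shows that for $\gamma=(x_0,\dots,x_k)$,
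\begin{equation}\label{LE}
\sum_m\P_{x_0}[Y_m=\gamma,\ m\le\zeta]=(1+\lambda)\pi(x_k)\,\det(g^\lambda|_\gamma)\prod_{i=1}^kc(x_{i-1},x_i),
\end{equation}
where $\det(g^\lambda|_\gamma)=\prod_{i=0}^kg^\lambda_{\{x_0,\dots,x_{i-1}\}}(x_i,x_i)$.

\section{$\wsf_A$}\label{s.A}

For a finite nonempty set $A$, let $\F_A$ be a sample of $\wsf_A$, the wired spanning forest with $A$ wired to infinity. It is constructed like the $\wsf$, except that $A$ is collapsed together with the exterior at each stage, and it is regarded as a set of edges of $G$. We write $\F_o$ when $A=\{o\}$, and $\T_o$ for the component of $o$ in $\F_o$. We use three standard facts.

\begin{itemize}
\item[(F1)] If $A\subset A'$, then $\F_A$ stochastically dominates $\F_{A'}$. This follows from the negative association theorem of Feder and Mihail (1992).
\item[(F2)] Let $H\subset G$ be a finite tree with exactly one vertex in $A$. Given $H\subset\F_A$, the other edges of $\F_A$ are distributed as $\F_{A\cup V(H)}$.
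\item[(F3)] The past of $o$ in the $\wsf$ is stochastically dominated by $\T_o$. If $\T_o$ is a.s.\ finite for every $o$, then a.s.\ every tree of the $\wsf$ has one end. See LMS (2008, Section~3) and Hutchcroft (2020, Section~2).
\end{itemize}

An \textbf{$A$-path} is a path whose first vertex, and no other, lies in $A$. By Kirchhoff's formula and (F2), an $A$-path $\gamma=(x_0,\dots,x_k)$ satisfies
\begin{equation}\label{nu}
\nu_A(\gamma):=\P[\gamma\subset\F_A]=\prod_{i=1}^kc(x_{i-1},x_i)\,g_{A\cup\gamma_{i-1}}(x_i,x_i).
\end{equation}
The same sum over loops as in \eqref{LE} gives
\begin{equation}\label{occ}
\pi(\gamma^+)\,\nu_A(\gamma)=\pi(x_0)\sum_m\P_{x_0}[Y_m=\gamma,\ m<\tau_A^+].
\end{equation}
Summing over $\gamma$ and reversing the walk yields $\P[z\in\T_o]=\P_z[\tau_o<\infty]=g(z,o)/g(o,o)$.

For the rest of this section, fix $x\in A$. Given a function $\psi\ge0$ on the $A$-paths from $x$, put
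\[
\Psi:=\sum_\eta\psi(\eta)\mathbf 1_{\{\eta\subset\F_A\}}.
\]

\begin{lemma}\label{first}
Let $\Gamma$ be a finite set of $A$-paths from $x$ and let $b>0$. If $\E[\Psi\mid\gamma\subset\F_A]\ge b$ for all $\gamma\in\Gamma$, then
\[
\P[\F_A\text{ contains a path of }\Gamma]\le2\,\E[\Psi]/b .
\]
\end{lemma}

\begin{proof}
Write $\F:=\F_A$. We may assume that no member of $\Gamma$ is an initial segment of another. Order the one-step extensions of each path uniformly at random, independently for different paths and independently of $\F$. Write $\eta\prec\gamma$ if neither path is an initial segment of the other and $\eta$ takes the earlier step at the place where they first part. Let $\gamma^*$ be the earliest path of $\Gamma$ contained in $\F$, if there is one.

First fix the orders. We claim that if $\gamma\in\Gamma$ and $\eta\not\prec\gamma$, then
\begin{equation}\label{pos}
\P[\gamma^*=\gamma,\ \eta\subset\F]\ge\P[\gamma^*=\gamma]\;\P[\eta\subset\F\mid\gamma\subset\F].
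\end{equation}
We may suppose that $\gamma\cup\eta$ is a tree, since otherwise the right side is $0$. Let $\mathcal N$ be the decreasing family of edge sets that contain no $\sigma\in\Gamma$ with $\sigma\prec\gamma$. Suppose that $\gamma\cup\eta\subset\F$. A path $\sigma$ from $x$ in $\F$ that uses an edge of $\eta\setminus\gamma$ agrees with $\eta$ up to and including that edge, and so $\sigma\not\prec\gamma$. Hence deleting the edges of $\eta\setminus\gamma$ does not affect whether $\F\in\mathcal N$. By (F2) and (F1),
\[
\P[\F\in\mathcal N\mid\gamma\cup\eta\subset\F]=\P[\gamma\cup\F_{A\cup\gamma\cup\eta}\in\mathcal N]
\ge\P[\gamma\cup\F_{A\cup\gamma}\in\mathcal N]=\P[\F\in\mathcal N\mid\gamma\subset\F].
\]
Multiplying by $\P[\gamma\cup\eta\subset\F]$ gives \eqref{pos}.

Next fix $\F\supset\gamma$ and let the orders be random. Let $D_i$ be the set of one-step extensions of $\gamma_i$ that are initial segments of a path of $\Gamma$ contained in $\F$. Then $\gamma^*=\gamma$ exactly when $\gamma_{i+1}$ is first in $D_i$ for each $i$, and these conditions are independent. Suppose that $\eta$ parts from $\gamma$ after $\gamma_i$. Given $\gamma^*=\gamma$, the probability that $\eta\prec\gamma$ is $0$ if $\eta_{i+1}\in D_i$, and is $1/(|D_i|+1)\le1/2$ otherwise. Thus for every $\eta$,
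\[
\P[\gamma^*=\gamma,\ \eta\not\prec\gamma]\ge\P[\gamma^*=\gamma]/2.
\]
Now average \eqref{pos} over the orders, multiply by $\psi(\eta)$, and sum over $\eta$ and $\gamma$. The result is
\[
\E[\Psi]\ge\frac12\sum_{\gamma\in\Gamma}\P[\gamma^*=\gamma]\;\E[\Psi\mid\gamma\subset\F],
\]
which proves the lemma.
\end{proof}

We shall use the following weights. Let $S$ be a finite nonempty set of $A$-paths from $x$ that is closed under taking initial segments, and let $\lambda\ge0$. Put $\psi:=0$ off $S$, and
\begin{equation}\label{psi}
\psi(\gamma):=\lambda\pi(\gamma^+)+\sum_{y\notin A\cup\gamma,\ \gamma y\notin S}c(\gamma^+,y)\,h^\lambda_{A\cup\gamma}(y)\qquad(\gamma\in S).
\end{equation}

\begin{lemma}\label{flow}
With the weights \eqref{psi}, we have $\E[\Psi]\ge e_A^\lambda(x)$, with equality if $\lambda=0$. Moreover, for every $\gamma\in S$,
\[
\E[\Psi\mid\gamma\subset\F_A]\ge\sum_{z\in\gamma}e^\lambda_{A\cup\gamma}(z)\ge\capa^\lambda(A\cup\gamma)-\capa^\lambda(A).
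\]
\end{lemma}

\begin{proof}
Let $w(\gamma):=\nu_A(\gamma)e^\lambda_{A\cup\gamma}(\gamma^+)$. By \eqref{last}, \eqref{nu} and $g^\lambda_{A\cup\gamma}\le g_{A\cup\gamma}$, every $A$-path $\gamma y$ satisfies
\[
\nu_A(\gamma)\,c(\gamma^+,y)\,h^\lambda_{A\cup\gamma}(y)\le w(\gamma y).
\]
So by \eqref{edef}, for $\gamma\in S$,
\[
w(\gamma)\le\nu_A(\gamma)\psi(\gamma)+\sum_{y:\ \gamma y\in S}w(\gamma y).
\]
Both displays are equalities if $\lambda=0$. Summing over $S$ proves the first assertion.

Now let $\gamma=(x_0,\dots,x_k)\in S$. For $i\le k$, let $S_i$ be the set of $(A\cup\gamma)$-paths $\eta$ from $x_i$ such that the concatenation $\gamma_i\eta$ lies in $S$. Let $\psi_i$ be defined by \eqref{psi} from $A\cup\gamma$ and $S_i$. Since $h^\lambda$ decreases as its set grows, $\psi_i(\eta)\le\psi(\gamma_i\eta)$. Different pairs $(i,\eta)$ give different paths $\gamma_i\eta$. Hence (F2) and the first assertion give
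\[
\E[\Psi\mid\gamma\subset\F_A]\ge\sum_{i=0}^k\sum_{\eta\in S_i}\nu_{A\cup\gamma}(\eta)\psi_i(\eta)\ge\sum_{i=0}^ke^\lambda_{A\cup\gamma}(x_i).
\]
The last inequality of the lemma holds because $e^\lambda_{A\cup\gamma}\le e^\lambda_A$ on $A$.
\end{proof}

\begin{corollary}\label{thick}
For all $t>0$, the probability that $\T_o$ contains a path from $o$ of capacity greater than $t$ is at most $2\capa(o)/t$.
\end{corollary}

\begin{proof}
Take $A=\{o\}$ and $\lambda=0$, and let $S$ consist of all paths from $o$ of length at most $n$. Apply Lemmas~\ref{first} and~\ref{flow} to $\Gamma:=\{\gamma\in S:\capa(\gamma)>t\}$, and let $n\to\infty$.
\end{proof}

\section{Capacity of Loop-Erased Walk}\label{s.LE}

Fix $\lambda>0$ with $\delta:=\delta(\lambda)<\infty$. Call a path \textbf{thin} if its capacity is at most $1/(32\delta)$. Every subpath of a thin path is thin. We first show that by time $\zeta$, the chain $Y$ has a fair chance of having left the thin paths for good.

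\begin{lemma}\label{escape}
From any initial path, with probability at least $1/32$, no $Y_m$ with $m\ge\zeta$ is thin.
\end{lemma}

\begin{proof}
Let $\Phi$ be the longest common initial segment of the paths $Y_m$, $m\ge\zeta$. It is enough to show that $\P[\Phi\text{ is not thin}]\ge1/32$. Put
\[
M:=\E[\zeta+1],\qquad U:=\sum_{m=0}^\zeta\big(1-h_\Phi(X_m)\big),\qquad W:=\sum_{l,m=0}^\zeta g(X_l,X_m).
\]

Condition on $\zeta\ge m$ and on $X_0,\dots,X_m$, and write $Y_m=(y_0,\dots,y_k)$. Let $J$ be the least $j$ such that $(X_l)_{l\ge m}$ visits $y_j$. The segment $(y_0,\dots,y_J)$ is never erased after time $m$, so it lies in $\Phi$. Define $J'$ in the same way from an independent walk started at $X_m$. By symmetry, $J'\le J$ with probability at least $1/2$, and in that case the second walk hits $\Phi$. Summing over $m$ gives $\E[U]\ge M/2$.

By \eqref{last} and the Cauchy--Schwarz inequality for the kernel $g$,
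\[
U=\sum_{m=0}^\zeta\sum_{z\in\Phi}g(X_m,z)e_\Phi(z)\le\sqrt{W\capa(\Phi)}.
\]
Since $\P[\zeta\ge m]=M\,\P[\zeta=m]$, we have $\E_z\big[\sum_{m\le\zeta}g(z,X_m)\big]\le M\delta$ for every $z$. The Markov property then gives $\E[W]\le2M^2\delta$. Therefore
\[
\E[U;\ \Phi\text{ is thin}]\le\sqrt{2M^2\delta/(32\delta)}=M/4 .
\]
Finally, $U\le\zeta+1$ and $\E[(\zeta+1)^2]\le2M^2$, so
\[
M/4\le\E[U;\ \Phi\text{ is not thin}]\le\sqrt{2M^2\,\P[\Phi\text{ is not thin}]}.\qedhere
\]
\end{proof}

In the next lemma it is essential that both bounds carry the factor $e_A^\lambda(x)$, which may be very small.

\begin{lemma}\label{thin}
Let $A$ be finite and $x\in A$, and let $\Theta$ be the set of thin $A$-paths from $x$. Then
\begin{equation}\label{count}
\sum_{\gamma\in\Theta}\pi(\gamma^+)\nu_A(\gamma)\le33\,e_A^\lambda(x)/\lambda,
\end{equation}
and for every $b>0$,
\begin{equation}\label{gain}
\P\big[\exists\gamma\in\Theta:\ \gamma\subset\F_A,\ \capa^\lambda(A\cup\gamma)-\capa^\lambda(A)\ge b\big]\le66\,e_A^\lambda(x)/b .
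\end{equation}
\end{lemma}

\begin{proof}
Assume that $\Theta\ne\emptyset$. Let $S$ consist of the members of $\Theta$ of length at most $n$, and use the weights \eqref{psi}. It suffices to prove that
\begin{equation}\label{33}
\E[\Psi]\le33\,e_A^\lambda(x).
\end{equation}
Indeed, on letting $n\to\infty$, we obtain \eqref{count} from $\psi(\gamma)\ge\lambda\pi(\gamma^+)$, and \eqref{gain} from Lemmas~\ref{first} and~\ref{flow}.

Start $X$ at $x$ and mark each time $m\ge0$ independently with probability $\lambda/(1+\lambda)$. Cut the time axis just after each marked time, and call the resulting intervals \textbf{rounds}. We may take the first round to be $[0,\zeta]$. Call $m$ \textbf{good} if $m<\tau_A^+$, $Y_m\in S$, and one of the following holds:
\begin{itemize}
\item $m$ is marked;
\item $m$ is unmarked, $Y_{m+1}\notin S$, and $X$ avoids $A\cup Y_m$ from time $m+1$ through the end of the round.
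\end{itemize}
Given $m<\tau_A^+$ and $Y_m=\gamma\in S$, the time $m$ is good with probability $\psi(\gamma)/((1+\lambda)\pi(\gamma^+))$. So by \eqref{occ},
\[
\E[\Psi]=(1+\lambda)\pi(x)\,\E_x[\text{number of good times}].
\]

A good time is the last visit of $Y$ to $S$ in its round, and that round ends before $\tau_A^+$. Thus each round has at most one good time, and there are none at all unless $\zeta<\tau_A^+$. This last event has probability $e_A^\lambda(x)/((1+\lambda)\pi(x))$.

Consider the first time in a round at which $Y$ is thin. The remaining duration of the round is distributed as $\zeta$. By the strong Markov property and Lemma~\ref{escape}, with conditional probability at least $1/32$ no later round contains a thin path. Hence, given the first round, the expected number of later rounds containing a thin path is at most $32$. This proves \eqref{33}.
\end{proof}

\section{Green Function Bounds for the Past}\label{s.green}

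We can now bound the size of $\T_o$ in terms of $\delta$ alone. No isoperimetric inequality is assumed in this section.

\begin{proposition}\label{general}
There is an absolute constant $C$ such that for every transient network, every vertex $o$ and all $\lambda,v>0$,
\begin{equation}\label{genvol}
\P[\pi(\T_o)\ge v]\le C\capa(o)\Big(\delta(\lambda)+\frac1{\lambda v}\Big).
\end{equation}
If $\pi(x)\ge1$ for all $x$, then also, for every integer $n\ge1$,
\begin{equation}\label{genht}
\P[\hgt(\T_o)\ge n]\le C\capa(o)\Big(\delta(\lambda)+\frac1{\lambda^2n^3}\Big).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\delta\capa(o)<1/2$, where $\delta:=\delta(\lambda)$. Since $\delta\ge\P[\zeta=0]\,g(o,o)$ and $g(o,o)=1/\capa(o)$, this forces $\lambda<1$. By \eqref{compare}, it also gives $e^\lambda_{\{o\}}(o)\le2\capa(o)$.

By Corollary~\ref{thick}, outside an event of probability at most $64\,\delta\capa(o)$, all paths from $o$ in $\T_o$ are thin. By \eqref{count}, the tips of the thin paths from $o$ in $\T_o$ have expected total volume at most $66\capa(o)/\lambda$. Markov's inequality now gives \eqref{genvol}.

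For the height, define
\[
H(n):=\sup_{A,\,x}\frac{\P[\F_A\text{ contains a thin $A$-path from $x$ of length }n]}{e_A^\lambda(x)},
\]
where $A$ ranges over finite sets and $x$ over $A$. This function is nonincreasing, and $H(1)\le1/\lambda$ because $e_A^\lambda(x)\ge\lambda\pi(x)$. It remains to prove that $H(n)\le C\lambda^{-2}n^{-3}$.

Fix $A$, $x$, $n$ and a number $\theta>0$. Call an $A$-path $\eta$ \textbf{sheltered} if $e^\lambda_{A\cup\eta}(\eta^+)\le\theta\pi(\eta^+)$. Suppose that $\F_A$ contains a thin $A$-path $\gamma$ from $x$ of length $2n$. We distinguish two cases.

In the first case, at least $n/2$ of the paths $\gamma_1,\dots,\gamma_n$ are not sheltered. For each such $\gamma_i$, inequality \eqref{incr} gives
\[
\capa^\lambda(A\cup\gamma_i)-\capa^\lambda(A\cup\gamma_{i-1})\ge\frac{\theta^2\pi(\gamma_i^+)}{1+\lambda}\ge\frac{\theta^2}2 .
\]
Hence $\capa^\lambda(A\cup\gamma)-\capa^\lambda(A)\ge n\theta^2/4$. By \eqref{gain}, such a $\gamma$ exists with probability at most $264\,e_A^\lambda(x)/(n\theta^2)$.

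In the second case, $\F_A$ contains at least $n/2$ thin sheltered $A$-paths $\eta$ from $x$, each of which is continued in $\F_A$ by a thin $(A\cup\eta)$-path from $\eta^+$ of length $n$. By (F2), the definition of $H(n)$, and \eqref{count}, the expected number of such $\eta$ is at most
\[
\sum_{\eta\text{ thin}}\nu_A(\eta)\,\theta\pi(\eta^+)\,H(n)\le33\,\theta H(n)\,e_A^\lambda(x)/\lambda .
\]

Applying Markov's inequality in the second case and adding the two bounds, we find
\[
H(2n)\le\frac{264}{n\theta^2}+\frac{66\,\theta}{\lambda n}H(n).
\]
The choice $\theta:=\lambda n/1056$ yields $H(2n)\le C_1\lambda^{-2}n^{-3}+H(n)/16$, where $C_1\ge1$ is an absolute constant. So the numbers $a_j:=\lambda^28^jH(2^j)$ satisfy $a_0\le1$ and $a_{j+1}\le8C_1+a_j/2$. They are therefore at most $16C_1$. Since $H$ is nonincreasing, the proof is complete.
\end{proof}

\section{Isoperimetric Profile and the Green Function}

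To apply Proposition~\ref{general}, we must bound $\delta(\lambda)$ in terms of $f$. The first estimate below is a variant of the resistance bound in Section~6 of LMS (2008). We prove it by the classical co-area method, which requires no doubling condition on $f$.

\begin{lemma}\label{iso}
If \eqref{hyp} holds, then $G$ is transient, and for all $x\in V$ and $v,\lambda>0$,
\[
\pi\big(\{y:g(x,y)>2\rho(v)\}\big)\le2v
\qquad\text{and}\qquad
\delta(\lambda)\le2\rho(v)+8\lambda B(v).
\]
\end{lemma}

\begin{proof}
Let $u$ be the voltage of the unit current from $x$ to the complement of a finite set containing $x$, with $u=0$ on that complement. For $0<a<u(x)$, the set $K_a:=\{u>a\}$ is finite and contains $x$, and it is connected by the maximum principle. Extend $u$ linearly along each edge, and put
\[
m(a):=\sum_ec(e)\cdot(\text{fraction of $e$ on which }u>a).
\]
Then $m(a)\le\pi(K_a)$. Also $m(a)\ge\pi(K_{2a})/2$, because the fraction is $1$ for an edge with both endpoints in $K_{2a}$ and at least $1/2$ for an edge with one.

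The function $m$ is decreasing and piecewise linear, possibly with downward jumps. Write $|du(e)|$ for the voltage difference across $e$. The current leaving $K_a$ is $\sum_{e\in\partial K_a}c(e)|du(e)|=1$. So for all but finitely many $a$, the Cauchy--Schwarz inequality gives
\[
-m'(a)=\sum_{e\in\partial K_a}\frac{c(e)}{|du(e)|}\ge|\partial K_a|_c^2\ge f(m(a))^2 .
\]
Thus the increasing function $a\mapsto\rho(m(a))$ has derivative at least $1$ almost everywhere, and so $\rho(m(a))\ge a$ for $0<a<u(x)$.

It follows that $u(x)\le\rho(0)$, which proves transience. Taking $a=\rho(v)$, we find that either $K_{2a}$ is empty or $m(a)\le v$. In both cases $\pi(K_{2a})\le2v$. As the finite set increases to $V$, the function $u$ increases to $g(x,\cdot)$, and the first estimate follows.

By that estimate, the decreasing rearrangement of $g(x,\cdot)$ with respect to $\pi$ is at most $s\mapsto2\rho(s/2)$. Hence
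\[
\sum_{z\in U}\pi(z)g(x,z)^2\le8B(v)\qquad\text{for all $x$ and all $U$ with }\pi(U)\le2v .
\]
Given $x$ and $y$, take $U:=\{z:g(z,y)>2\rho(v)\}$. Using $g^\lambda\le g$ and the Cauchy--Schwarz inequality, we get
\[
\E_x[g(X_\zeta,y)]\le2\rho(v)+\lambda\sum_{z\in U}\pi(z)g(x,z)g(z,y)\le2\rho(v)+8\lambda B(v).\qedhere
\]
\end{proof}

\section{Isoperimetric Bounds for the Past}

We come to the main result. With $\rho$ and $B$ as in \eqref{rhoB}, put
\[
\varphi(v):=\sqrt{B(v)/v},\qquad \chi(n):=\inf_{s>0}\big\{\rho(s)+B(s)^{2/3}/n\big\}.
\]
Both functions tend to $0$, since $\rho$ does.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $G$ be an infinite connected locally finite network that satisfies \eqref{hyp} for a nondecreasing $f:(0,\infty)\to[1,\infty)$. Then a.s.\ every tree of the $\wsf$ has one end, and for every vertex $o$, every $v>0$ and every integer $n\ge1$,
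\[
\P[\pi(\past(o))\ge v]\le C\capa(o)\,\varphi(v),\qquad
\P[\hgt(\past(o))\ge n]\le C\capa(o)\,\chi(n).
\]
The same bounds hold with $\T_o$ in place of $\past(o)$.
\end{theorem}

\begin{proof}
Applying \eqref{hyp} to single vertices shows that $\pi\ge1$. We combine Proposition~\ref{general} with Lemma~\ref{iso}.

For the volume, take $\lambda:=(vB(v))^{-1/2}$. Then $\lambda B(v)=1/(\lambda v)=\varphi(v)$, while $\rho(v)\le\varphi(v)$ because $\rho$ decreases.

For the height, given $s$, take $\lambda:=n^{-1}B(s)^{-1/3}$. Then $\lambda B(s)=\lambda^{-2}n^{-3}=B(s)^{2/3}/n$.

This proves both bounds for $\T_o$, which is therefore finite a.s. The other assertions follow from (F3).
\end{proof}

Let us check that this contains Theorem~7.1 of LMS (2008). Let $\kappa(s)$ be the infimum of $|\partial K|_c$ over finite connected $K$ with $\pi(K)\ge s$. Their hypothesis is that $s_0:=\inf_{s>0}\kappa(s)>0$ and $\sum_k1/\kappa(s_k)<\infty$, where $s_{k+1}:=s_k+\kappa(s_k)/2$. Since
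\[
\int_{s_k}^{s_{k+1}}\kappa(s)^{-2}\,ds\le\frac1{2\kappa(s_k)},
\]
the function $\kappa^{-2}$ is integrable on $(0,\infty)$. Dividing all conductances by $s_0$ does not change the forest, and the new network satisfies \eqref{hyp} with $f$ equal to its own profile.

If $f(s)$ is of order $s^{1-1/d}$ with $d>2$, then $\rho(v)$ is of order $v^{-(d-2)/d}$. Hence $B(v)$ is of order $v^{(4-d)/d}$, $\log v$ or $1$ according as $d<4$, $d=4$ or $d>4$. This gives the table in the introduction. For $d<4$, the infimum defining $\chi(n)$ is attained, up to a constant factor, at $s=n^{3d/(d+2)}$.

\section{Sharpness}

In this section, $C$ and the constants implicit in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on $f$.

\begin{theorem}\label{sharp}
Let $f:(0,\infty)\to[1,\infty)$ be nondecreasing with $\int_0^\infty f^{-2}<\infty$. Suppose that one of the following holds:
\begin{itemize}
\item[\rm(i)] $f(s)/s^\alpha$ is nonincreasing for some $\alpha<3/4$;
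\item[\rm(ii)] $f(s)=\max\{1,s^{3/4}\}$;
\item[\rm(iii)] $B$ is bounded and $f(s)=O(s)$ as $s\to\infty$.
\end{itemize}
Then there is a graph of bounded degree in which $|\partial K|\gtrsim f(\pi(K))$ for all finite connected $K\neq\emptyset$, and which has a vertex $o$ such that
\[
\P[\pi(\past(o))\ge v]\asymp\varphi(v),\qquad\P[\hgt(\past(o))\ge n]\asymp\chi(n)\qquad(v,n\ge1).
\]
\end{theorem}

Note that $f(s)=\max\{1,s^{1-1/d}\}$ is covered for every $d>2$.

\begin{proof}
The upper bounds follow from Theorem~\ref{main}, applied to $\max\{1,\epsilon f\}$ for a small $\epsilon>0$. For the lower bounds, only large $v$ and $n$ matter. We begin with two reductions.

First, it suffices to find a graph in which the lower bounds hold for $\T_o$. Indeed, glue two copies of it at $o$. In each of our examples, this changes the isoperimetric inequality only by a constant factor. In a symmetric finite wired approximation, the path from $o$ to the wired vertex runs through the second copy with probability $1/2$. Given this, the first copy carries the forest with $o$ wired to the boundary. Passing to the limit, we can realize the $\wsf$ so that, given an event of probability $1/2$, its restriction to the first copy is distributed as $\F_o$. The finite tree $\T_o$ then lies in $\past(o)$.

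Second, for the volume it suffices to show that
\begin{equation}\label{trunc}
\E[\pi(\T_o)\wedge v]\gtrsim v\varphi(v)\qquad\text{for large }v .
\end{equation}
Indeed, since $B$ increases, Theorem~\ref{main} gives
\[
\E[\pi(\T_o)\wedge v]\le C\sqrt\epsilon\,v\varphi(v)+v\,\P[\pi(\T_o)\ge\epsilon v]\qquad(0<\epsilon<1).
\]
For a small fixed $\epsilon$, \eqref{trunc} then yields $\P[\pi(\T_o)\ge\epsilon v]\gtrsim\varphi(v)\ge\sqrt\epsilon\,\varphi(\epsilon v)$.

\medskip\noindent\emph{Case} (iii).
Take the $3$-regular tree, in which $|\partial K|\ge\pi(K)/3$. By \eqref{nu} and (F2), $\T_o$ is the cluster of $o$ in Bernoulli$(1/2)$ bond percolation. The classical estimates for critical branching processes give tails of order $v^{-1/2}$ and $n^{-1}$. Since $B$ is bounded, $\varphi(v)\lesssim v^{-1/2}$ and $\chi(n)\lesssim n^{-1}$.

\medskip\noindent\emph{Case} (ii).
Take $\Z^4$. The behavior of $\T_o$ here is due to Hutchcroft and Sousi (2023). We include a short derivation of the lower bounds from two facts about simple random walk in $\Z^4$:
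\begin{itemize}
\item $\E[\capa(\{X_0,\dots,X_m\})]\lesssim m/\log m$; see Asselah, Schapira and Sousi (2019).
\item For some $\epsilon_0>0$, the length of $Y_m$ is at least $\epsilon_0m(\log m)^{-1/3}$ with probability tending to $1$; see Lawler (1991, Section~7.7) and Lawler (1995).
\end{itemize}

Let $\lambda$ be small. Lemma~\ref{iso} with $v=\lambda^{-2}$ gives $\delta(\lambda)\le1/(2t)$ for some $t\asymp1/(\lambda\log(1/\lambda))$. Let $\Gamma$ be the set of paths from $o$ with capacity at most $t$ and length at least
\[
n:=\epsilon_1\lambda^{-1}(\log(1/\lambda))^{-1/3}.
\]
Apply the two facts on the event $\epsilon\le\lambda\zeta\le2\epsilon$, with $\epsilon$ small and fixed. This shows that $\P_o[Y_\zeta\in\Gamma]\gtrsim1$ for a suitable constant $\epsilon_1>0$.

In the construction of $\F_o$, join each vertex $z$ to the wired vertex by an additional edge of conductance $\lambda\pi(z)$. Discard these edges from the resulting forest, and let $\T^\lambda$ be the component of $o$. Conditioning on which additional edges were used and applying (F1) in the finite approximations shows that $\T_o$ stochastically dominates $\T^\lambda$. Formula \eqref{nu} holds for this forest with $g^\lambda$ in place of $g$. Given $\gamma\subset\T^\lambda$, a vertex $z$ lies in $\T^\lambda$ with probability $1-h_\gamma^\lambda(z)$. So \eqref{LE} and \eqref{last} give
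\[
\lambda\pi(\gamma^+)\P[\gamma\subset\T^\lambda]=\capa^\lambda(o)\,\P_o[Y_\zeta=\gamma],
\qquad
\E[\lambda\pi(\T^\lambda)\mid\gamma\subset\T^\lambda]=\capa^\lambda(\gamma).
\]

Put $Z:=\sum_{\gamma\in\Gamma}\lambda\pi(\gamma^+)\mathbf 1_{\{\gamma\subset\T^\lambda\}}$, so that $Z\le\lambda\pi(\T^\lambda)$. Then $\E[Z]\asymp1$, and $\E[Z^2]\le2t\,\E[Z]$ by \eqref{compare}. Therefore
\[
\P[\hgt(\T_o)\ge n]\ge\P[Z>0]\gtrsim1/t\asymp n^{-1}(\log n)^{2/3}.
\]
Also $\E[Z\wedge4t]\ge\E[Z]-\E[Z^2]/(4t)\gtrsim1$. With $v:=4t/\lambda$, this gives $\E[\pi(\T_o)\wedge v]\gtrsim1/\lambda\asymp\sqrt{v\log v}$, which is \eqref{trunc}.

\medskip\noindent\emph{Case} (i): \emph{the graph.}
Integrability forces $\alpha>1/2$ and $f(s)\to\infty$. A change of variable shows that $\rho(s)\le(v/s)^{2\alpha-1}\rho(v)$ for $s\le v$. Since $2\alpha-1<1/2$, we have
\begin{equation}\label{reg}
B(v)\asymp v\rho(v)^2,\qquad\varphi(v)\asymp\rho(v)\asymp\rho(2v),\qquad\rho(v)\gtrsim v^{-1/2}\ \text{ for }v\ge1.
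\end{equation}

Let $N_j$ be the largest power of $2$ not exceeding $f(2^j)$, and put $R_j:=2^j/N_j$. Then $N_{j+1}\in\{N_j,2N_j\}$. Choose $j_0$ so that $N_j,R_j\ge4$ for $j\ge j_0$.

The graph is built from layers $L_0=\{o\},L_1,L_2,\dots$. The layers after $L_0$ are grouped into consecutive \textbf{blocks}, indexed by $j\ge j_0$. Block $j$ has $R_j$ layers of $N_j$ vertices each. On each of these layers place a $3$-regular expander, with expansion constant bounded below uniformly. Join each vertex of $L_{k+1}$ to one vertex of $L_k$, in such a way that all vertices of $L_k$ get the same number of neighbors in $L_{k+1}$. The degrees are bounded. Write $|x|:=k$ for $x\in L_k$.

To check the isoperimetric inequality, let $K$ be finite with $|K|>2$. By expansion, the layers that $K$ at most half fills contain $O(|\partial K|)$ vertices of $K$. If they contain at least half of $K$, then $|\partial K|\gtrsim|K|\gtrsim f(\pi(K))$. Otherwise, the last layer that is more than half filled lies in a block $j$ with $|K|\le2^{j+2}$. The vertices of that layer are the starting points of disjoint rays, so $|\partial K|\ge N_j/2\gtrsim f(\pi(K))$.

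The layer of the random walk is itself a network walk on $\{0,1,\dots\}$, with conductance $|L_k|$ between $k-1$ and $k$. Its Green function is $r(k\vee l)$, where $r(k):=\sum_{i>k}1/|L_i|$. So for $x$ in block $j$,
\begin{equation}\label{two}
\P[x\in\T_o]=\frac{r(|x|)}{r(0)}\gtrsim\sum_{i>j}\frac{2^i}{f(2^i)^2}\ge\rho(2^{j+1})\gtrsim\rho(2^j).
\end{equation}
Summing over the $2^j$ vertices of the block and using \eqref{reg} proves \eqref{trunc}.

\medskip\noindent\emph{Case} (i): \emph{the height.}
Fix a large $j$. Write $N:=N_j$, $R:=R_j$ and $\ell:=N^{1/3}$, and put
\[
\lambda:=\ell^{-2},\qquad n=n_j:=\epsilon R\ell,
\]
where $\epsilon\in(0,1)$ is a small constant. We show that a path in $\T_o$ is very unlikely to cross block $j$ in at most $n$ steps. To do so, we compare $g$ with $g^\lambda$.

Let $\mathcal L$ be the nonnegative graph Laplacian on $\ell^2(V)$, so that $g^\mu=(\mathcal L+\mu\pi)^{-1}$ for $\mu>0$. Let $\Pi$ be the projection that averages over each layer. It commutes with $\mathcal L$ and with multiplication by $\pi$. On the kernel of $\Pi$, the operator $\mathcal L$ is bounded below by a positive constant, by expansion. So for $0<\mu<\lambda$, the resolvent identity gives $g^\mu-g^\lambda\le C\lambda I+g^\mu\Pi$ as quadratic forms. Letting $\mu\to0$, we obtain
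\[
g\le g^\lambda+C\lambda I+Q,\qquad Q(x,y):=r(|x|)\wedge r(|y|),
\]
as quadratic forms on finitely supported functions. Moreover, $g^\lambda\ge I/C$ because the degrees are bounded. Hence for every finite set $U$,
\[
\det(g|_U)\le\det(g^\lambda|_U)\,e^{C\lambda|U|}\det(I+CQ|_U).
\]

Let $U$ lie in block $j$, with $|U|\le n$. On this block, $r$ varies by at most $R/N$. The principal minor of $Q$ on $i+1$ vertices with $r$-values $r_0\le\dots\le r_i$ equals $r_0\prod_{l=1}^i(r_l-r_{l-1})$, which is at most $r(0)(R/N)^i/i!$. Expanding in principal minors gives
\[
\det(I+CQ|_U)\le1+Cn\sum_{i\ge0}\frac{(CnR/N)^i}{(i!)^2}\le1+Cn\exp\big(2\sqrt{CnR/N}\big).
\]
Since $\lambda n=\epsilon R/\ell$ and $\sqrt{nR/N}=\sqrt\epsilon\,R/\ell$, we conclude that
\begin{equation}\label{det}
\det(g|_U)\le Cn\,e^{C\sqrt\epsilon R/\ell}\det(g^\lambda|_U),
\end{equation}
where $C$ does not depend on $\epsilon$.

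Let $\mathcal E$ be the event that $\T_o$ reaches the last layer of block $j$ but has height less than $n$. On $\mathcal E$, follow a path of $\T_o$ from $o$ until it first reaches that layer. Split this path into the part $\sigma$ up to its last visit to the first layer of the block, and the remaining vertices $\eta=(y_1,\dots,y_k)$. Then $k\le n$, and $\eta$ runs inside the block from its second layer to its last. The tip $\sigma^+$ is the unique neighbor of $y_1$ in the first layer.

By \eqref{nu}, $\nu_{\{o\}}(\sigma\eta)\le\nu_{\{o\}}(\sigma)\det(g|_\eta)$. The sum of $\nu_{\{o\}}(\sigma)$ over the paths $\sigma$ with a given tip is at most $1$. By \eqref{LE}, the sum of $\det(g^\lambda|_\eta)$ over all paths $\eta$ from $y$ to $z$ is $g^\lambda(y,z)$. So \eqref{det} gives
\[
\P[\mathcal E]\le Cn\,e^{C\sqrt\epsilon R/\ell}\sum_{y,z}g^\lambda(y,z),
\]
where $y$ ranges over the second layer of the block and $z$ over the last.

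The Varopoulos--Carne inequality (see Lyons and Peres 2016, Chapter~13) gives $\P_y[X_m=z]\le C\exp(-\mathrm{dist}(y,z)^2/(2m))$. Multiplying by $(1+\lambda)^{-m}\le e^{-\lambda m/2}$ and summing over $m$ yields
\[
g^\lambda(y,z)\le C\lambda^{-1}\exp\big(-\mathrm{dist}(y,z)\sqrt{\lambda/2}\big).
\]
Here $\mathrm{dist}(y,z)\ge R-2$. So for small enough $\epsilon$,
\[
\P[\mathcal E]\le CnN^2\ell^2e^{-R/(2\ell)}.
\]
Now $R/\ell=2^jN^{-4/3}\gtrsim2^{j(1-4\alpha/3)}$ and $\alpha<3/4$. By \eqref{reg}, it follows that $\P[\mathcal E]=o(\rho(2^j))$. Together with \eqref{two}, this proves that for large $j$,
\begin{equation}\label{htlow}
\P[\hgt(\T_o)\ge n_j]\gtrsim\rho(2^j).
\end{equation}

It remains to check that $\chi(n_j)\lesssim\rho(v)$ for $v:=2^j$. Put $D:=\max\{1,\rho(v)f(v)^2/v\}$ and $s:=v/\sqrt D$. If $D>1$, then
\[
\rho(s)-\rho(v)\le\frac v{f(s)^2}\le\frac{vD^\alpha}{f(v)^2}\le\rho(v).
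\]
So $\rho(s)\le2\rho(v)$ in all cases. Since $n_j^3\asymp v^3/f(v)^2$, \eqref{reg} gives
\[
\frac{B(s)^2}{n_j^3}\lesssim\frac{v^2\rho(v)^4}{D}\cdot\frac{f(v)^2}{v^3}\le\rho(v)^3 .
\]
Thus $\chi(n_j)\lesssim\rho(v)$. Finally, $n_j$ increases to infinity, $n_{j+1}\le2n_j$, and $\chi(n/2)\le2\chi(n)$. Hence \eqref{htlow} gives the required lower bound for all large $n$.
\end{proof}

We close with two questions. Theorem~\ref{sharp} does not cover every profile. It leaves out, for example, $f(s)\asymp s^{3/4}/\log s$.

\begin{question}
Are both bounds of Theorem~\ref{main} attained for every nondecreasing $f\ge1$ such that $f(s)/s$ is nonincreasing and $f^{-2}$ is integrable?
\end{question}

Our proof uses the isoperimetric inequality everywhere in the network, through the supremum in \eqref{delta}.

\begin{question}
What are the optimal tail bounds for the volume and the height of $\past(o)$ in a graph of bounded degree if \eqref{hyp} is assumed only for sets that contain $o$?
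\end{question}

\section*{References}
\begingroup\small\parindent=0pt\parskip=3pt

Asselah, A., Schapira, B., and Sousi, P. (2019). Capacity of the range of random walk on $\Z^4$. \emph{Ann. Probab.} \textbf{47}, 1447--1497.

Benjamini, I., Lyons, R., Peres, Y., and Schramm, O. (2001). Uniform spanning forests. \emph{Ann. Probab.} \textbf{29}, 1--65.

Benjamini, I., Pemantle, R., and Peres, Y. (1995). Martin capacity for Markov chains. \emph{Ann. Probab.} \textbf{23}, 1332--1346.

Bhupatiraju, S., Hanson, J., and J\'arai, A.~A. (2017). Inequalities for critical exponents in $d$-dimensional sandpiles. \emph{Electron. J. Probab.} \textbf{22}, paper no.~85.

Drewitz, A., Pr\'evost, A., and Rodriguez, P.-F. (2022). Cluster capacity functionals and isomorphism theorems for Gaussian free fields. \emph{Probab. Theory Related Fields} \textbf{183}, 255--313. arXiv:2101.05800.

Feder, T. and Mihail, M. (1992). Balanced matroids. In \emph{Proc. 24th ACM Symposium on Theory of Computing}, 26--38.

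Hutchcroft, T. (2018). Interlacements and the wired uniform spanning forest. \emph{Ann. Probab.} \textbf{46}, 1170--1200. arXiv:1512.08509.

Hutchcroft, T. (2020). Universality of high-dimensional spanning forests and sandpiles. \emph{Probab. Theory Related Fields} \textbf{176}, 533--597. arXiv:1804.04120.

Hutchcroft, T. and Sousi, P. (2023). Logarithmic corrections to scaling in the four-dimensional uniform spanning tree. \emph{Comm. Math. Phys.} \textbf{401}, 2115--2191. arXiv:2010.15830.

Lawler, G.~F. (1991). \emph{Intersections of Random Walks}. Birkh\"auser, Boston.

Lawler, G.~F. (1995). The logarithmic correction for loop-erased walk in four dimensions. \emph{J. Fourier Anal. Appl.}, Special Issue, 347--361.

Lyons, R. (1992). Random walks, capacity and percolation on trees. \emph{Ann. Probab.} \textbf{20}, 2043--2088.

Lyons, R., Morris, B.~J., and Schramm, O. (2008). Ends in uniform spanning forests. \emph{Electron. J. Probab.} \textbf{13}, 1702--1725. arXiv:0706.0358.

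Lyons, R. and Peres, Y. (2016). \emph{Probability on Trees and Networks}. Cambridge University Press.

Lyons, R., Peres, Y., and Schramm, O. (2003). Markov chain intersections and the loop-erased walk. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{39}, 779--791.

Morris, B. (2003). The components of the wired spanning forest are recurrent. \emph{Probab. Theory Related Fields} \textbf{125}, 259--265.

Pemantle, R. (1991). Choosing a spanning tree for the integer lattice uniformly. \emph{Ann. Probab.} \textbf{19}, 1559--1574.

\endgroup
\end{document}
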